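\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\RR{{\bf R}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\HH{{\cal H}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\begin{document}
\title{\bf Harmonic Measure of Symmetric Stable Processes on Planar Continua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $\alpha\in(1,2)$ we prove that the harmonic measure of the planar symmetric $\alpha$-stable process is absolutely continuous with respect to length on every continuum. More precisely, a subset $E$ of a continuum $K$ has harmonic measure at most $c\,(\HH^1_\infty(E)/\dist(x,K))^{2-\alpha}$, where $c$ depends only on $\alpha$. This gives Makarov's lower bound on the dimension of harmonic measure for $(-\Delta)^{\alpha/2}$, in a strong form which is false for Brownian motion. We also show that this measure is rectifiable on sets of finite length, and that its dimension exceeds one on uniformly non-flat continua such as the von Koch curve. Combined with Kim's relative Fatou theorem, these results give non-tangential limits on sets of positive length.
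\end{abstract}

\noindent{\bf AMS 2020 Mathematics Subject Classification}: Primary 31A15, 60J45; Secondary 28A75, 31B25, 60G52

\medskip

\noindent{\bf Keywords and phrases:} symmetric stable process, harmonic measure, Riesz equilibrium measure, Makarov's theorem, rectifiability, Fatou's theorem

\section{Introduction}

In 1916 F. and M. Riesz proved that the harmonic measure of a Jordan domain with rectifiable boundary has the same null sets as length. Lavrentiev \cite{Lav} showed that, without rectifiability, a set of zero length can have positive harmonic measure. Makarov \cite{M} proved that the harmonic measure of every simply connected planar domain vanishes on sets of dimension less than one and is carried by a set of dimension one. See \cite{JW}, \cite{BJ} and \cite{A7} for later developments, and \cite{LNP} for the $p$-Laplacian. These theorems tell us what ``almost everywhere'' means in Fatou's theorem for a rough domain.

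For $(-\Delta)^{\alpha/2}$, Fatou's theorem fails even in a half-space \cite{BY}. Kim \cite{K} proved that a relative version holds in every bounded $\kappa$-fat open set, and Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} obtained the boundary Harnack principle and the Martin representation in all open sets. Kim's limits exist almost everywhere with respect to a Martin-representing measure. The basic example of such a measure is the restriction of harmonic measure to the boundary, and little is known about its geometry. It vanishes for Lipschitz domains \cite{Bo}, where the process exits by a jump; a Dahlberg theorem for the jump distribution was recently proved in \cite{CFR}. Wu \cite{W} gave conditions for a boundary set to have zero or positive harmonic measure. A planar stable process with $\alpha>1$ does hit curves, and its hitting distribution is a Kelvin transform of the Riesz equilibrium measure. (For the logarithmic equilibrium measure on smooth space curves see \cite{DO}.) Finiteness of the energy shows only that this measure has dimension at least $2-\alpha$. We know of no published analogue of Makarov's theorem for it.

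In this paper we show that for every $\alpha\in(1,2)$, every open set $D\subset\RR^2$ and every continuum $K\subset D^c$,
\begin{equation}\label{main}
\P_x(X_{\tau_D}\in E)\le c(\alpha)\left(\frac{\HH^1_\infty(E)}{\dist(x,K)}\right)^{2-\alpha},\qquad x\in D,\ E\subset K
\end{equation}
(Theorem \ref{T:main}). Here $\HH^1_\infty$ is one-dimensional Hausdorff content. Thus absolute continuity with respect to length requires no rectifiability, and Lavrentiev's phenomenon occurs only for $\alpha=2$. The other half of Makarov's theorem fails: on a uniformly non-flat continuum the dimension of harmonic measure is strictly larger than one (Theorem \ref{T:dim}). We also prove that harmonic measure on a continuum vanishes on purely unrectifiable sets of finite length (Theorem \ref{T:rect}), a counterpart of the result of \cite{A7}.

Conformal mapping is not available here. We work with the extension of the equilibrium potential to $\RR^3$ (\cite{MO}, \cite{CS}) and construct from it an explicit vector field with nonnegative divergence. Up to an exact divergence, its flux through the plane is the curvature of the level curves of the potential, and connectedness bounds their total curvature by $2\pi$. The model for this argument is the integral of $|\nabla g|\log|\nabla g|$ over level curves of the Green function $g$, used by Carleson \cite{C} and by Jones and Wolff \cite{JW}. The idea of modifying the boundary by discs also comes from \cite{JW}. We were further guided by Stern's use of the Gauss--Bonnet theorem on level sets \cite{St}.

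Section 2 collects the potential theory that we need. The vector field is constructed in Section 3, and (\ref{main}) is proved in Section 4. Section 5 treats rectifiability and dimension. Section 6 gives the application to Fatou's theorem.

Constants $c$ are positive, may vary between occurrences, and depend only on $\alpha$ unless we say otherwise. We write $f\approx g$ if $f/g$ lies between two such constants. All sets are Borel.

\section{Preliminaries}

Throughout, $\alpha\in(1,2)$ and
$$\sigma:=2-\alpha,\qquad b:=\alpha-1=1-\sigma,\qquad N:=2+\sigma\in(2,3).$$
Let $X$ be the rotationally symmetric $\alpha$-stable process in $\RR^2$. Its jump kernel is $J(x,A)=c\int_A|x-z|^{-2-\alpha}dz$, and its Green function is a multiple of $|x-z|^{-\sigma}$. We write $\tau_D$ and $G_D$ for the exit time and Green function of an open set $D$, and $T_K$ for the hitting time of $K$. Events involving $X_T$ include the condition $T<\infty$.

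A {\it continuum} is a compact connected set with more than one point. For a continuum $K$ put $\omega^x_K(E):=\P_x(X_{T_K}\in E)$. The equilibrium measure $\mu_K$ is the measure on $K$ such that
$$u_K(x):=\P_x(T_K=\infty)=1-\int|x-z|^{-\sigma}\mu_K(dz).$$
We use standard facts on balayage from \cite{L}. The equilibrium measure $\mu_R$ of $\overline{B(0,R)}$ has density $c(R^2-|x|^2)^{-\alpha/2}$. If $K\subset B(0,R)$, then
\begin{equation}\label{bal}
\mu_K=\int\omega_K^x\,\mu_R(dx),\qquad \int G_{K^c}(x,z)\mu_R(dx)=c\,u_K(z)\quad(|z|<R).
\end{equation}
By the Harnack principle, $\mu_K(E)=0$ therefore implies $\omega^x_K(E)=0$ for all $x\notin K$.

\begin{lemma}\label{L:hit}
Let $K$ be a continuum.

{\rm(1)} If $\dist(x,K)\le\varrho\le\frac14\diam K$, then $u_K(x)\le c/\log(\diam K/\varrho)$. In particular $u_K$ is continuous and vanishes on $K$.

{\rm(2)} If $z\in K$, $r\le\diam K$ and $|x-z|\le r/2$, then $\P_x(T_K<\tau_{B(z,r)})\ge c$.
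\end{lemma}

\pf
Let $z\in K$ and $R:=\frac12\diam K$. Choose measurably $\zeta(t)\in K$ with $|\zeta(t)-z|=t$ for $0\le t\le R$. Then $|x'-\zeta(t)|\ge\big||x'-z|-t\big|$ for all $x'$.

For (1) take $z$ with $|x-z|\le\varrho$, and let $\nu$ be the image under $\zeta$ of $t^{\sigma-1}dt$ on $[\varrho,R]$. The potential $\int|\cdot-\zeta|^{-\sigma}d\nu$ is at most $\log(R/\varrho)+c$ everywhere, and at least $\log(R/\varrho)-c$ at $x$. The ratio of these numbers is a lower bound for $\P_x(T_K<\infty)$. For (2) argue in the same way with $dt$ on $[0,r/2]$ and the kernel $G_{B(z,r)}$, which is at least $cr^{-\sigma}$ on $\overline{B(z,r/2)}$.
\qed

\begin{thm}\label{T:BKK}
(Lemma 7 in \cite{BKK}) Let $K$ be closed. If $f\ge0$ is regular $(-\Delta)^{\alpha/2}$-harmonic in $B(z,2r)\setminus K$ and vanishes on $K\cap B(z,2r)$, then
$$f(x)\approx\E_x\big[\tau_{B(z,2r)\setminus K}\big]\int_{|\zeta-z|>r}\frac{f(\zeta)}{|\zeta-z|^{2+\alpha}}\,d\zeta,\qquad x\in B(z,r)\setminus K.$$
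\end{thm}

Fix a continuum $K$ and write $u=u_K$, $\mu=\mu_K$. Points of $\RR^3$ are $Z=(x,y)$ with $x\in\RR^2$. We identify $\RR^2$ with $\{y=0\}$ and put $e:=(0,0,1)$. Define
$$U(Z):=1-\int|Z-z|^{-\sigma}\mu(dz),\qquad W(Z):=\sigma\int|Z-z|^{-N}\mu(dz).$$
The function $U$ is even in $y$, real analytic off $K$, and tends to $1$ at infinity. It is the Poisson integral of $u$ (see \cite{CS}):
\begin{equation}\label{poisson}
U(x,y)=c\int\frac{y^\alpha\,u(z)}{(|x-z|^2+y^2)^{1+\alpha/2}}\,dz,\qquad y>0.
\end{equation}
So $U$ is continuous, positive off $K$, and $y|\nabla U|\le cU$. Differentiation gives
\begin{equation}\label{hess}
\partial_yU=yW,\qquad\nabla^2U=W(I-M),\qquad M:=\frac{N\sigma}{W}\int\frac{(Z-z)\otimes(Z-z)}{|Z-z|^{N+2}}\,\mu(dz).
\end{equation}
The matrix $M$ is nonnegative definite with trace $N$. On $\RR^2\setminus K$ we have $M_{33}=0$, and hence $\Delta u=-\sigma W<0$.

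\begin{lemma}\label{L:smooth}
Let $K=\Gamma$ be a $C^\infty$ Jordan curve. Then $\mu=f\,ds$ with $f$ smooth and positive. If $L_z$ is the line through $0$ parallel to the tangent at $z\in\Gamma$, then as $\rho\to0$,
$$\rho^{-b}U(z+\rho Y)\to c_\sigma f(z)\dist(Y,L_z)^b,\qquad c_\sigma:=\int_\RR\big(|t|^{-\sigma}-(1+t^2)^{-\sigma/2}\big)dt.$$
The convergence holds with all derivatives in $Y$. It is uniform in $z$ and in bounded $Y$ with $\dist(Y,L_z)$ bounded below.
\end{lemma}

\pf
Constants here may depend on $\Gamma$. In arclength coordinates, the kernel $|z-\zeta|^{-\sigma}$ is smooth off the diagonal. Near the diagonal it equals $|s-s'|^{-\sigma}$ times a smooth positive function. So it defines an elliptic pseudodifferential operator of order $-b$ on $\Gamma$. This operator maps $\mu$ to $1$, and therefore $\mu$ has a smooth density $f\ge0$. Since $U(z)=0$,
$$U(z+\rho Y)=\int_\Gamma\big(|z-\zeta|^{-\sigma}-|z+\rho Y-\zeta|^{-\sigma}\big)f(\zeta)\,ds(\zeta).$$
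If $f(z)=0$, then $f(\zeta)\le c|\zeta-z|^2$ and so $U(z,y)\le cy^2$. This is impossible, because (\ref{poisson}) gives $U(z,y)\ge cy^\alpha$ for small $y$. Now write the arclength from $z$ to $\zeta$ as $\rho t$. The rescaled integrand and its $Y$-derivatives are bounded by $c\min\{|t|^{-\sigma},|t|^{-1-\sigma}\}$, and dominated convergence gives the limit.
\qed

\section{A Vector Field with Nonnegative Divergence}

Let $a_0:=1$ and $(j+1)(2j+3)a_{j+1}:=\big((j+1)(2j+1)+\sigma/2\big)a_j$. For $0<Q\le1$ put
$$\ell(Q):=\sigma\sum_{j\ge0}a_j(1-Q)^j,\qquad S(Q):=1+\frac12\int_Q^1\ell .$$
Thus $\ell(1)=\sigma$ and $\ell'(1)=-\sigma k$, where $k:=N/6\in(1/3,1/2)$.

\begin{lemma}\label{L:ell}
Let $p:=-Q\ell'/\ell$ and $p_1:=Q(Q\ell')'/\ell$. Then on $(0,1]$:

{\rm(1)} $\sigma S-Q\ell+2Q(1-Q)\ell'=0$;

{\rm(2)} $\ell\ell''\ge2(\ell')^2$;

{\rm(3)} $0\le p\le1/2$ and $0\le p_1\le\min\{3p/10,\,3Q/4\}$.

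\noindent Moreover $S(0)<\infty$, $Q\ell'$ is bounded, and for some real number $\ell_0$,
\begin{equation}\label{asym}
\ell(Q)/S(0)=\sigma\big(\log Q^{-1/2}+\ell_0\big)+o(1)\qquad\mbox{as }Q\to0.
\end{equation}
\end{lemma}

\pf
The recursion says that $2Q(1-Q)\ell''+(2-5Q)\ell'-(1+\sigma/2)\ell=0$. This is the derivative of (1), and (1) holds at $Q=1$.

The ratios $a_{j+1}/a_j$ are increasing and less than $1$, because
$$\frac2{2j+5}<\frac{4j+3}{(2j+2)(2j+3)}\le1-\frac{a_{j+1}}{a_j}<\frac2{2j+3}.$$
Kaluza's theorem \cite{Ka} states that if a power series has positive log-convex coefficients, then all coefficients of its reciprocal, except the constant one, are nonpositive. Hence $1/\ell$ is concave, which is (2).

Since $(j+1)a_{j+1}-ja_j=Na_j/(4j+6)$, we have
$$-Q\ell'=\sigma\sum_{j\ge0}\frac{Na_j}{4j+6}(1-Q)^j,\qquad(Q\ell')'=\sigma\sum_{j\ge0}\frac{N(j+1)a_{j+1}}{4j+10}(1-Q)^j.$$
Termwise comparison with the series for $\ell$ and $-\ell'$ gives (3).

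Finally, consecutive terms of $(2j+1)a_j$ have ratio $1+O(j^{-2})$. So $a_j=A/j+O(j^{-2})$ for some $A>0$. Thus $\ell(Q)+\sigma A\log Q$ has a finite limit at $0$, and $Q\ell'\to-\sigma A$. By (1), $S(0)=2A$.
\qed

For $\xi\in\RR^3$ with $\xi_3>0$ write
$$v:=\xi_3,\qquad Q:=|\xi|^2,\qquad\delta:=Q-v.$$
Define $\Phi(\xi):=G\xi+He$, where
\begin{equation}\label{inner}
G:=S(Q)-\delta^2\ell'(Q),\qquad H:=\delta\,\ell(Q)\qquad\mbox{if }|\xi|\le1,
\end{equation}
and, with $t:=v/|\xi|$,
\begin{equation}\label{outer}
G:=1+\sigma k(1-t)^2-\sigma t\big(1-|\xi|^{-1}\big),\qquad H:=\sigma\big(1-t+\log|\xi|\big)\qquad\mbox{if }|\xi|\ge1.
\end{equation}
The two formulas agree on $|\xi|=1$, so $\Phi$ is locally Lipschitz.

Given a continuum $K$, put $w:=U^{1/b}$ and define in $\{y>0\}$
$$\xi:=\frac{y\nabla w}{w}=\frac{y\nabla U}{bU},\qquad V:=\frac{w}{S(0)\,y^2}\,\Phi(\xi).$$
Here $|\xi|\le c$ and $v=y^2W/(bU)>0$. Since $|\delta|\le2|\xi|$ for $|\xi|\le1$, Lemma \ref{L:ell} gives
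\begin{equation}\label{Vbound}
\Big|V-\frac{\nabla w}{y}\Big|\le c\,\frac{w}{y^2}\,(Q+v)(1+|\log Q|).
\end{equation}
The next inequality is the key to the paper. Let $\lambda(M)$ be the smallest eigenvalue of $M$.

\begin{prop}\label{P:div}
There is a continuous function $\chi\ge0$ on $\{\xi_3>0\}$, depending only on $\alpha$ and positive except at $e$, such that for every continuum
$$\dv V\ \ge\ wy^{-3}\lambda(M)\chi(\xi)\ \ge\ 0\qquad\mbox{a.e. in }\{y>0\}.$$
\end{prop}

\pf
By (\ref{hess}),
\begin{equation}\label{dxi}
y\,\partial_i\xi_j=e_i\xi_j-b\,\xi_i\xi_j+v(I-M)_{ij}.
\end{equation}
The function $|\xi|^2$ is real analytic and tends to $0$ at $\RR^2\setminus K$. Hence $\{|\xi|=1\}$ is a null set. Off this set the chain rule gives $S(0)\dv V=wy^{-3}{\cal L}(\xi,M)$, where
\begin{align*}
{\cal L}&:={\cal L}_0-v\big[M(\xi,\nabla G)+M(e,\nabla H)\big],\\
{\cal L}_0&:=\sigma\delta G+(2v-bQ)\,\xi\cdot\nabla G+(v-2)H+(1-bv)\,\xi\cdot\nabla H+v\,e\cdot\nabla H.
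\end{align*}
The gradients of $G$ and $H$ are taken in $\xi$, and $M(\cdot,\cdot)$ is the bilinear form of $M$. We claim that ${\cal L}(\xi,M)\ge0$ for {\it every} nonnegative definite $M$ with trace $N$, and that ${\cal L}(\xi,NI/3)>0$ for $\xi\ne e$.

\medskip

{\it Case 1: $|\xi|\le1$.} Let $\eta:=e-\xi$. Then $\nabla Q=2\xi$ and $\nabla\delta=\xi-\eta$, so
$$\nabla G=-\ell\xi-2\delta\ell'(\xi-\eta)-2\delta^2\ell''\xi,\qquad\nabla H=\ell(\xi-\eta)+2\delta\ell'\xi.$$
With $\tilde\eta:=\eta-2\delta\ell'\xi/\ell$, Lemma \ref{L:ell}(2) yields
$${\cal L}-{\cal L}_0=v\big[\ell M(\eta,\eta)-4\delta\ell'M(\xi,\eta)+2\delta^2\ell''M(\xi,\xi)\big]\ge v\ell M(\tilde\eta,\tilde\eta)\ge0.$$
Using $\xi\cdot(\xi-\eta)=Q+\delta$, $e\cdot(\xi-\eta)=2v-1$ and $v=Q-\delta$, we find
\begin{align*}
{\cal L}_0={}&\delta\big[\sigma S-Q\ell+2Q(1-Q)\ell'\big]\\
&+\delta^2\big[(2-\sigma)\ell-4\sigma Q\ell'-2(1+\sigma)Q^2\ell''+\delta\big((6-\sigma)\ell'+4Q\ell''\big)\big].
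\end{align*}
The first bracket is zero. Therefore ${\cal L}_0=\delta^2\ell\,{\cal B}(\delta/Q)$, where
$${\cal B}(\vartheta):=2-\sigma-2bp-2(1+\sigma)p_1+\vartheta\big(4p_1-(2-\sigma)p\big).$$
Since $0<v\le|\xi|$, we have $1-1/|\xi|\le\delta/Q\le1$. As ${\cal B}$ is affine, it is enough to check the endpoints. By Lemma \ref{L:ell}(3),
$${\cal B}(1)=2-\sigma-(4-3\sigma)p+2bp_1\ge\sigma/2.$$
The same lemma gives $p_1\le3/20$ and $4p_1-(2-\sigma)p\le2p_1/3\le Q/2$. Hence
$${\cal B}(1-1/|\xi|)\ge1-\frac35-\frac{|\xi|(1-|\xi|)}2>0.$$
So ${\cal L}\ge0$. For $M=NI/3$, equality forces $\delta=0$ and $\tilde\eta=0$, that is, $\xi=e$.

\medskip

{\it Case 2: $|\xi|\ge1$.} Put $r:=1/|\xi|$, $d:=1-r$, $s:=1-t$ and $\Lambda:=\log|\xi|$. Let $n:=r\xi$ and $e':=e-tn$, so that $e'\perp n$ and $|e'|^2=1-t^2$. Then
$$\nabla G=-\sigma r\big((2ks+d)e'+trn\big),\qquad\nabla H=\sigma r(n-e').$$
Substituting these, with $v=t/r$ and $Q=r^{-2}$, we get
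\begin{equation}\label{out}
\frac{r^2}{\sigma}{\cal L}={\cal R}+tr\big[\tau M(n,e')+rM(e',e')\big],
\end{equation}
where
$$\tau:=d(1+s)-(1-2k)s,\qquad{\cal R}:=(1-tr)G+r(t-2r)(s+\Lambda)+r^2s^2(1+t).$$
We have $G\ge1-td$. The expression $(1-tr)(1-td)+r(t-2r)(s+\Lambda)+r^2s^2$ is affine in $t$. Evaluating it at $t=0$ and $t=1$ gives
\begin{equation}\label{Rlow}
{\cal R}\ge sA_0+tA_1+r^2ts^2,
\end{equation}
where
$$A_0:=d^2+2r(d-r\Lambda),\qquad A_1:=rd+r(1-2r)\Lambda=d^2+(2r-1)(d-r\Lambda).$$
Note that $r\Lambda\le d$. Also $-rs/3\le\tau\le d(1+s)$, because $0<1-2k<1/3$.

Suppose that $r\ge1/2$. Then $A_0,A_1\ge d^2$, so ${\cal R}\ge d^2+r^2ts^2$. Completing the square and using $M(n,n)\le3$, we see that the last term in (\ref{out}) is at least $-3t\tau^2/4$. If $\tau\ge0$, then $3t\tau^2/4\le\frac34(1-s)(1+s)^2d^2\le\frac89d^2$. If $\tau<0$, then $3t\tau^2/4\le r^2ts^2/12$. In both cases ${\cal L}\ge0$.

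Suppose that $r\le1/2$. Then $\tau>0$ and $A_1\ge rd$. Also $r\Lambda\le\exp(-1)\le3d/4$, whence $A_0\ge3rd/2$. Thus ${\cal R}\ge rd(1+s/2)$. Since $n\perp e'$, we have $|M(n,e')|\le N|e'|/2$, and $t|e'|\le1/2$. So the last term in (\ref{out}) is at least $-\frac34rd(1+s)$, and again ${\cal L}\ge0$.

For $M=NI/3$ the last term in (\ref{out}) is nonnegative, and ${\cal R}>0$ unless $d=s=0$. The claim is proved.

\medskip

Finally, ${\cal L}$ is affine in $M$. Moreover $M$ is a convex combination of $NI/3$, with weight $3\lambda(M)/N$, and another nonnegative definite matrix of trace $N$. Hence ${\cal L}(\xi,M)\ge\lambda(M){\cal L}(\xi,NI/3)$. In each of the two closed regions, ${\cal L}(\xi,NI/3)/S(0)$ is continuous, and it is positive off $e$. So it has a continuous minorant $\chi$ as required.
\qed

\section{Absolute Continuity of Harmonic Measure on Continua}

We start with a bound for smooth curves which does not depend on the curve.

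\begin{thm}\label{T:curve}
If $\Gamma$ is a $C^\infty$ Jordan curve and $\mu_\Gamma=f\,ds$, then
$$\frac{2b}{\sigma}\int_\Gamma(c_\sigma f)^{1/b}\,ds+\int_{\{y>0\}}\dv V\,dZ\ \le\ 2\pi.$$
\end{thm}

\pf
Constants in this proof may depend on $\Gamma$. On $\RR^2\setminus\Gamma$ put
$$w_0:=w(\cdot,0),\qquad m:=|\nabla w_0|,\qquad\varkappa:=\dv\frac{\nabla w_0}{m},\qquad g_\eps:=\log\frac{w_0}{\eps m}+\ell_0-\frac b\sigma.$$
Since $\Delta u<0$, near each point one of $\partial_1u,\partial_2u$ has nonzero gradient. Therefore $m>0$ a.e., $\log m$ is locally integrable, and $g_\eps\nabla w_0\in W^{1,1}_{\rm loc}$. The function $m\varkappa=\Delta w_0-\nabla w_0\cdot\nabla\log m$ is locally bounded.

\medskip

{\it Step 1: the flux through the plane.} Let $\varphi\in C_c^\infty(0,1)$ with $0\le\varphi\le1$. Then $\varphi(w)$ has compact support in $\RR^3\setminus\Gamma$, and we work on that support. By (\ref{hess}), $\Delta w_0=\sigma(m^2/w_0-w_{yy})$ at $y=0$. For small $y=\eps$, (\ref{inner}) gives
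$$S(0)V_3=G\,\frac{w_y}y+\Big(\frac{|\nabla w|^2}{w}-\frac{w_y}y\Big)\ell(Q).$$
The factor in front of $\ell(Q)$ equals $\Delta w_0/\sigma+O(\eps^2)$. The function $G$ is bounded, and tends to $S(0)$ wherever $m>0$. Also $|\nabla w(x,\eps)|\ge\max\{c\eps,\,m-O(\eps^2)\}\ge cm$. By (\ref{asym}) and dominated convergence, we have, up to an error tending to $0$ in $L^1$,
$$V_3(\cdot,\eps)=w_{yy}+\Big(\log\frac{w_0}{\eps m}+\ell_0\Big)\Delta w_0=\dv(g_\eps\nabla w_0)-m\varkappa.$$
Integrate $\varphi(w)\dv V$ by parts over $\{y>\eps\}$, integrate by parts once more in the plane, and let $\eps\to0$. This gives
\begin{equation}\label{ident}
\int_{\{y>0\}}\varphi(w)\dv V\,dZ+F(\varphi')=\int\varphi(w_0)\,m\varkappa\,dx,
\end{equation}
where, for $\psi\in C_c^\infty(0,1)$,
\begin{equation}\label{F1}
F(\psi):=\lim_{\eps\to0}\Big[\int_{\{y>\eps\}}\psi(w)\nabla w\cdot V\,dZ-\int\psi(w_0)m^2g_\eps\,dx\Big].
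\end{equation}
By (\ref{Vbound}) the limit exists, and for every $R>0$,
\begin{equation}\label{F2}
F(\psi)=\int_{\{y>0\}}\Big[\psi(w)\nabla w\cdot V-1_{\{y<R\}}\frac{\psi(w_0)m^2}{y}\Big]dZ-\int\psi(w_0)m^2g_R\,dx.
\end{equation}

{\it Step 2: connectedness.} Let $t\in(0,1)$ be a regular value of $w_0$. The set $\{w_0\le t\}\subset\RR^2$ is compact with smooth boundary, and each of its components contains a local minimum of $u$. As $\Delta u<0$ off $\Gamma$, each component meets $\Gamma$. So the set is connected. If it has $j$ holes, then $\int_{\{w_0=t\}}\varkappa\,ds=2\pi(1-j)\le2\pi$. By Sard's theorem and the coarea formula, the right side of (\ref{ident}) is at most $2\pi$.

Fix $0\le\psi\in C_c^\infty(1,2)$ with $\int\psi=1$, and let $\psi_\rho(t):=\rho^{-1}\psi(t/\rho)$. We take $\varphi'=\psi_\rho-\psi_\rho(1-\cdot)$, so that $\varphi\to1$ on $(0,1)$ as $\rho\to0$. By Proposition \ref{P:div} and Fatou's lemma, it remains to show that
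\begin{equation}\label{limits}
F(\psi_\rho)\to\frac{2b}\sigma\int_\Gamma(c_\sigma f)^{1/b}ds\qquad\mbox{and}\qquad F(\psi_\rho(1-\cdot))\to0.
\end{equation}

{\it Step 3: the flux at the curve.} Write $Z=(z+\rho\nu\,n(z),\rho y')$, where $z\in\Gamma$ and $n(z)$ is the unit normal. Let $\varrho:=(\nu^2+y'^2)^{1/2}$ and $m_0:=(c_\sigma f(z))^{1/b}$. By Lemma \ref{L:smooth}, $w/\rho\to m_0\varrho$ together with the rescaled derivatives. The support of $\psi_\rho(w)$ lies in a region $c^{-1}\le\varrho\le c$. There $|\nabla w|\approx1$, $Q\approx y'^2$ and $v\le cy'^2$.

Take $R=\rho$ in (\ref{F2}). By (\ref{Vbound}), the first integrand is at most $c(1+|\log y'|)$ in absolute value with respect to $ds\,d\nu\,dy'$. The second is bounded with respect to $ds\,d\nu$. So $F(\psi_\rho)\to\int_\Gamma F_z\,ds$, where $F_z$ is the expression (\ref{F1}), per unit length, for the function $w=m_0\varrho$.

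For this function use polar coordinates $(\varrho,\phi)$. Then $Q=v=\sin^2\phi$ and $\delta=0$, so $\nabla w\cdot V=m_0^2S(Q)/(S(0)\varrho\sin\phi)$. Lemma \ref{L:ell}(1) says that
$$\frac{d}{d\phi}\big(\cos\phi\;\ell(\sin^2\phi)\big)=-\frac{\sigma S(\sin^2\phi)}{\sin\phi}.$$
By (\ref{asym}) it follows that
$$\int_{\{\varrho\sin\phi>\eps\}}\frac{S(\sin^2\phi)}{S(0)\sin\phi}\,d\phi=2\Big(\log\frac\varrho\eps+\ell_0\Big)+o(1).$$
On each of the two half-lines of $\{y'=0\}$ we have $g_\eps=\log(\varrho/\eps)+\ell_0-b/\sigma$. Hence
$$F_z=\frac{2b}\sigma\int_0^\infty\psi(m_0\varrho)m_0^2\,d\varrho=\frac{2b}{\sigma}\,m_0.$$

{\it Step 4: the flux at infinity.} Take $R=\rho^{-1/\sigma}$ in (\ref{F2}). On the support of $\psi_\rho(1-w)$ we have $|Z|\approx R$. In this region $|\nabla w|\approx\rho/R$ and $|\nabla^2w|\le c\rho/R^2$, so $|\xi|\approx\rho y/R$ and $Q+v\le c\rho y^2/R^2$. By (\ref{Vbound}), the first integrand is $O\big(\rho R^{-3}\log(R/\rho y)\big)$, and it vanishes for $|Z|>cR$. The second is $O\big(\rho R^{-2}\log(1/\rho)\big)$, and it vanishes for $|x|>cR$. Thus $F(\psi_\rho(1-\cdot))=O(\rho\log(1/\rho))$. This proves (\ref{limits}).
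\qed

\begin{lemma}\label{L:kelvin}
If $\Gamma$ is a $C^\infty$ Jordan curve, $x\notin\Gamma$ and $E\subset\Gamma$, then
$$\omega_\Gamma^x(E)\le c\Big(\int_E\frac{ds(z)}{|z-x|}\Big)^\sigma.$$
\end{lemma}

\pf
Assume that $x=0$, and let $z^*:=z/|z|^2$. For $\zeta\in\Gamma$ we have $\int|\zeta-z|^{-\sigma}\omega^0_\Gamma(dz)=|\zeta|^{-\sigma}$. Since $|\zeta^*-z^*|=|\zeta-z|/(|\zeta||z|)$, the image of $|z|^{-\sigma}\omega_\Gamma^0(dz)$ under inversion is the equilibrium measure $f\,ds$ of $\Gamma^*$. So $\omega_\Gamma^0$ has density $\theta(z)=|z|^{\sigma-2}f(z^*)$. By Theorem \ref{T:curve} and Proposition \ref{P:div},
$$\int_\Gamma\big(|z|^\sigma\theta\big)^{1/b}ds=\int_{\Gamma^*}f^{1/b}ds\le c.$$
Now apply H\"older's inequality with exponents $1/b$ and $1/\sigma$.
\qed

We shall use an elementary fact. {\it Given finitely many disjoint closed discs in a connected open set, there is a $C^\infty$ Jordan curve in that set which meets each disc exactly in a diameter.} Indeed, a diffeomorphism of the open set carries the discs by similarities to small discs centered on one segment, and for such discs the assertion is clear.

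\begin{thm}\label{T:main}
Let $K\subset\RR^2$ be a continuum, $x\notin K$ and $E\subset K$. Then
$$\omega^x_K(E)\le c\left(\frac{\HH^1_\infty(E)}{\dist(x,K)}\right)^{2-\alpha}\qquad\mbox{and}\qquad\mu_K(E)\le c\,\HH^1_\infty(E)^{2-\alpha},$$
where $c$ depends only on $\alpha$. Consequently {\rm(\ref{main})} holds for every open set $D\subset K^c$.
\end{thm}

\pf
For the first bound we may assume that $E$ is compact and $\HH^1_\infty(E)<h<d/10$, where $d:=\dist(x,K)$. Cover $E$ by finitely many closed discs which meet $E$ and whose radii have sum less than $h$. Two intersecting discs lie in one disc whose radius is the sum of their radii. So we may assume that the discs $D_j=\overline{B(z_j,r_j)}$ are disjoint. Put
$$K':=K\cup\bigcup_jD_j,\qquad A:=\bigcup_jB(z_j,r_j/2).$$
Then $K'$ is a continuum, and $\omega_K^x(E)\le\sum_j\omega^x_{K'}(D_j)$.

Let $\phi_j\ge0$ be a rescaling of a fixed smooth function, equal to $1$ on $D_j$ and supported in $B(z_j,2r_j)$. Then $\phi_j(x)=0$, and for $\zeta\notin D_j$,
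$$|(-\Delta)^{\alpha/2}\phi_j(\zeta)|\le c\,r_j^2|\zeta-z_j|^{-2-\alpha}\le c\,J\big(\zeta,B(z_j,r_j/2)\big).$$
Dynkin's formula therefore gives
$$\omega^x_K(E)\le c\int G_{(K')^c}(x,\zeta)J(\zeta,A)\,d\zeta.$$
Let $K_\eps$ be the closed $\eps$-neighborhood of $K'$. As $\eps\downarrow0$, the Green functions of $K_\eps^c$ increase to that of $(K')^c$. So for small $\eps$ we have $x\notin K_\eps$ and, by the Ikeda--Watanabe formula,
$$\omega^x_K(E)\le c\int G_{K_\eps^c}(x,\zeta)J(\zeta,A)\,d\zeta=c\,\omega^x_{K_\eps}(A).$$

The open $\eps$-neighborhood of $K'$ is connected. Choose in it a smooth Jordan curve $\Gamma$ which meets each $D_j$ exactly in a diameter $I_j$. The process does not hit $\Gamma$ before $T_{K_\eps}$. If $X_{T_{K_\eps}}\in B(z_j,r_j/2)$, then by Lemma \ref{L:hit}(2) it goes on to hit $I_j$ before leaving $D_j$ with probability at least $c$. By the strong Markov property and Lemma \ref{L:kelvin},
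$$\omega^x_{K_\eps}(A)\le c\,\omega_\Gamma^x\Big(\bigcup_jI_j\Big)\le c\Big(\frac{2h}{d-2h}\Big)^\sigma.$$
Letting $h\downarrow\HH^1_\infty(E)$ proves the first bound.

To get the second, insert the first into (\ref{bal}) and let $R\to\infty$. Here we use that $\mu_R$ tends to $0$ on bounded sets and that $\int|x|^{-\sigma}\mu_R(dx)=1$. Finally, if $D\subset K^c$ and $X_{\tau_D}\in E$, then $T_K=\tau_D$. So
\begin{equation}\label{mono}
\P_x(X_{\tau_D}\in E)\le\omega_K^x(E),\qquad x\in D,
\end{equation}
and (\ref{main}) follows.
\qed

\begin{remark}{\rm
(1) If $D$ is a bounded simply connected domain, then $\overline{B(0,R)}\setminus D$ is a continuum for large $R$. So (\ref{main}) holds for all $E\subset D^c$, with $\dist(x,D^c)$ in the denominator.

(2) The exponent $2-\alpha$ cannot be increased: take $E=K$ to be a short segment. Connectedness cannot be dropped, since Cantor sets of dimension between $2-\alpha$ and $1$ are not polar.

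(3) For $0<\alpha\le1$, sets of zero length are polar. Thus absolute continuity on continua holds for all $\alpha\in(0,2)$.
}\end{remark}

\section{Rectifiability and Dimension of Harmonic Measure}

We now use the term $\int\dv V$ in Theorem \ref{T:curve}. Fix a continuum $K$. For $z\in K$ and $0<r\le\diam K$ put
$$\Theta(z,r):=\frac{\mu(B(z,r))}{r},\qquad\beta(z,r)^2:=\inf_L\frac1{\mu(B(z,r))}\int_{B(z,r)}\frac{\dist(\zeta,L)^2}{r^2}\,\mu(d\zeta),$$
where the infimum is over lines. Let $\gamma:=\sigma/b$.

\begin{lemma}\label{L:loc}
{\rm(1)} $\mu(B(z,r))\approx r^\sigma U(z,r)$. In particular $\mu$ is doubling on $K$, and
$$w(z,r)\approx\mu(B(z,r))\,\Theta(z,r)^\gamma.$$

{\rm(2)} Let $r\le\diam K/20$. Then $K_0:=(K\cap B(z,8r))\cup\partial B(z,8r)$ is a continuum, and $\mu\approx U(z,r)\,\mu_{K_0}$ on $B(z,2r)$.
\end{lemma}

\pf
Let $T(r):=\int_{|\zeta-z|>r}u(\zeta)|\zeta-z|^{-2-\alpha}d\zeta$. Theorem \ref{T:BKK} gives $u\le cr^\alpha T(r)$ on $B(z,r)$. So $U(z,r)\approx r^\alpha T(r)$ by (\ref{poisson}).

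(1) The upper bound follows from $U(z,r)=U(z,r)-U(z,0)\ge cr^{-\sigma}\mu(B(z,r))$. For the lower bound, consider the times $t\le T_K$ at which $X$ jumps from $\{|\zeta-z|>r\}$ into $B(z,r/2)$ and then reaches $K$ before leaving $B(z,r)$. There is at most one such time. The L\'evy system formula and Lemma \ref{L:hit}(2) give
$$\omega_K^x(B(z,r))\ge c\int_{|\zeta-z|>r}G_{K^c}(x,\zeta)\,J\big(\zeta,B(z,r/2)\big)\,d\zeta.$$
By (\ref{bal}) with $R\to\infty$, we get $\mu(B(z,r))\ge cr^2T(r)\approx r^\sigma U(z,r)$. Doubling follows from (\ref{poisson}).

(2) Every component of $K\cap\overline{B(z,8r)}$ meets the circle, so $K_0$ is connected. Let $u_0,U_0,T_0$ correspond to $K_0$. Since $u_0\ge c$ outside $B(z,16r)$, we have $T_0(4r)\approx r^{-\alpha}$, and so $T(4r)\approx U(z,r)T_0(4r)$. Theorem \ref{T:BKK} now gives $u\approx U(z,r)u_0$ on $B(z,4r)$. Splitting (\ref{poisson}) at $\partial B(z,4r)$, we obtain $U\approx U(z,r)U_0$ on $B(z,2r)\times(0,r)$. By (1), the measures $\mu$ and $U(z,r)\mu_{K_0}$ are comparable on all small balls centered in $K\cap B(z,2r)$. The assertion follows by differentiation of measures.
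\qed

\begin{prop}\label{P:sq}
For $z\in K$ and $r\le\diam K/20$,
\begin{equation}\label{Ainf}
\frac{\mu(E)}{\mu(B(z,r))}\le c\Big(\frac{\HH^1_\infty(E)}{r}\Big)^\sigma,\qquad E\subset K\cap B(z,r),
\end{equation}
and
\begin{equation}\label{carl}
\int_{B(z,r)}\int_0^r\Theta(\zeta,t)^\gamma\beta(\zeta,t)^2\,\frac{dt}t\,\mu(d\zeta)\le c\,\mu(B(z,r))\,\Theta(z,r)^\gamma.
\end{equation}
\end{prop}

\pf
Inequality (\ref{Ainf}) follows from Lemma \ref{L:loc} and Theorem \ref{T:main} applied to $K_0$.

For (\ref{carl}), choose smooth Jordan curves $\Gamma_j$ converging to $K$ in the Hausdorff metric. They exist by the fact stated before Theorem \ref{T:main}. The strong Markov property and Lemma \ref{L:hit}(1) give
$$|u_{\Gamma_j}-u|\le\sup_Ku_{\Gamma_j}+\sup_{\Gamma_j}u\to0.$$
By (\ref{poisson}) the extensions converge in $\{y>0\}$ with all derivatives. Theorem \ref{T:curve}, Proposition \ref{P:div} and Fatou's lemma then give
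\begin{equation}\label{diss}
\int_{\{y>0\}}wy^{-3}\lambda(M)\chi(\xi)\,dZ\le2\pi
\end{equation}
for $K$ itself.

Let $\zeta\in K$, $t\le\diam K$, $B:=B(\zeta,t)$ and ${\cal C}:=B\times(t,2t)$. On ${\cal C}$ we have $U\approx t^{-\sigma}\mu(B)$ and $W\ge ct^{-N}\mu(B)$. So $c\le v\le|\xi|\le c'$, and consequently $W\approx t^{-N}\mu(B)$.

We claim that $\lambda(M)\ge c\beta(\zeta,t)^2$ on ${\cal C}$. Let $Z\in{\cal C}$ and let $a=(a',a_3)$ be a unit vector. If $|a'|\ge1/4$, then $|a\cdot(Z-z')|\ge\dist(z',L)/4$ for some line $L$ and all $z'\in\RR^2$. If $|a'|<1/4$, then $|a\cdot(Z-z')|\ge t/4$ for all $z'\in B$. Since $\beta\le1$, the formula for $M$ in (\ref{hess}) gives the claim in both cases.

By (\ref{dxi}), $y\dv\xi=v-b\delta$, which equals $1$ at $\xi=e$. The divergence theorem for $\xi-e$ on ${\cal C}$ shows that $|\xi-e|\ge c$ at some point of ${\cal C}$. As $y|\nabla\xi|$ is bounded, $\chi(\xi)\ge c$ on a fixed proportion of ${\cal C}$. So the part of the integral (\ref{diss}) over ${\cal C}$ is at least $c\,w(\zeta,t)\beta(\zeta,t)^2$.

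Integrate this estimate against $\mu(d\zeta)\,dt/(t\,\mu(B))$. By doubling, each point $Z$ receives bounded total weight. With Lemma \ref{L:loc}(1) we obtain
$$\int_K\int_0^{\diam K}\Theta^\gamma\beta^2\,\frac{dt}t\,d\mu\le c$$
for every continuum. Apply this to $K_0$ and use Lemma \ref{L:loc}(2). The left side of (\ref{carl}) is then at most $c\,U(z,r)^{1+\gamma}=c\,w(z,r)$, which is comparable to the right side.
\qed

We need the following theorem of Azzam and Tolsa \cite{AT}. Let $\nu$ be a finite measure such that, for $\nu$-a.e. $z$,
$$0<\limsup_{r\to0}\frac{\nu(B(z,r))}r<\infty\qquad\mbox{and}\qquad\int_0^1\inf_L\int_{B(z,r)}\frac{\dist(\zeta,L)^2}{r^3}\,\nu(d\zeta)\,\frac{dr}r<\infty.$$
Then $\nu$ is carried by countably many rectifiable curves.

\begin{thm}\label{T:rect}
Let $K$ be a continuum, $x\notin K$, and let $E\subset K$ have finite length. Then the restriction of $\omega_K^x$ to $E$ is carried by countably many rectifiable curves. In particular $\omega_K^x(E)=0$ if $E$ is purely unrectifiable.
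\end{thm}

\pf
It is enough to treat $\mu$. By Theorem \ref{T:main}, $\mu|_E=f\,\HH^1|_E$ for some density $f$. For $\mu$-a.e. $z\in E$, as $r\to0$,
$$\frac{\mu(E\cap B(z,r))}{\mu(B(z,r))}\to1,\qquad\frac{\mu(E\cap B(z,r))}{\HH^1(E\cap B(z,r))}\to f(z)\in(0,\infty),\qquad\HH^1(E\cap B(z,r))=O(r).$$
The first limit and (\ref{Ainf}) give $\HH^1(E\cap B(z,r))\ge cr$ for small $r$. So $\Theta(z,r)$ stays bounded away from $0$ and $\infty$ as $r\to0$. By (\ref{carl}), $\int_0\Theta\beta^2\,dr/r<\infty$ for $\mu$-a.e. $z\in E$. The theorem of Azzam and Tolsa now applies to $\mu|_E$.
\qed

Call $K$ {\it $\eps$-non-flat} if, for all $z\in K$ and $r\le\diam K$, the set $K\cap B(z,r)$ is not contained in the $\eps r$-neighborhood of any line. The von Koch curve has this property for some $\eps>0$.

\begin{thm}\label{T:dim}
There is $\eta=\eta(\alpha,\eps)>0$ with the following property. If $K$ is an $\eps$-non-flat continuum and $x\notin K$, then $\omega_K^x(E)=0$ for every set $E$ of Hausdorff dimension less than $1+\eta$.
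\end{thm}

\pf
Non-flatness and doubling give $\beta\ge c(\alpha,\eps)$. Put
$$A(r):=\int\Theta(\zeta,r)^\gamma\mu(d\zeta),\qquad{\cal A}(r):=\int_0^rA(t)\,\frac{dt}t.$$
Sum (\ref{carl}) over a maximal $r$-separated subset of $K$ and use doubling. For a.e. $r\le\diam K/20$ this gives ${\cal A}(r)\le c_0A(r)=c_0\,r{\cal A}'(r)$, with $c_0=c_0(\alpha,\eps)$. Hence $r^{-1/c_0}{\cal A}(r)$ is nondecreasing. By doubling again, $A(r)\le c{\cal A}(r)=O(r^{1/c_0})$.

Let $\eta:=1/(2\gamma c_0)$. Then $\sum_j2^{j\gamma\eta}\Theta(\zeta,2^{-j})^\gamma$ is $\mu$-integrable. So $\mu(B(\zeta,r))=O(r^{1+\eta})$ for $\mu$-a.e. $\zeta$. It follows that $\mu$, and hence $\omega^x_K$, vanishes on sets of zero $\HH^{1+\eta}$-measure.
\qed

By (\ref{mono}), both theorems also hold for the restriction to $K$ of the exit distribution of any open set $D\subset K^c$.

\section{Fatou's Theorem on Sets of Positive Length}

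An open set $D$ is {\it $\kappa$-fat} if there is $R>0$ such that $D\cap B(z,r)$ contains a disc of radius $\kappa r$ whenever $z\in\partial D$ and $r<R$. A non-tangential limit at $z$ is a limit along every region $\{x\in D:|x-z|<a\dist(x,D^c)\}$ with $a>(1-\kappa)/\kappa$.

We use Theorems 3.4 and 3.13 of \cite{K}. Let $D$ be bounded and $\kappa$-fat, and fix $x_0\in D$. Let $h$ be positive and $(-\Delta)^{\alpha/2}$-harmonic in $D$, and zero outside $D$. Its Martin-representing measure $\nu$ is $h(x_0)$ times the law of the terminal point of the $h$-process started at $x_0$. For every nonnegative $g$ which is $(-\Delta)^{\alpha/2}$-harmonic in $D$, the ratio $g/h$ has a finite non-tangential limit $\nu$-a.e.

\begin{thm}\label{T:fatou}
Let $D\subset\RR^2$ be a bounded $\kappa$-fat open set, and let $K\subset\partial D$ be a continuum with $p:=\P_{x_0}(X_{\tau_D}\in K)>0$. Then every nonnegative function $g$ which is $(-\Delta)^{\alpha/2}$-harmonic in $D$ has finite non-tangential limits on a set $E\subset K$ with
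$$\HH^1_\infty(E)\ge c(\alpha)\,p^{1/(2-\alpha)}\dist(x_0,K).$$
If $K$ is $\eps$-non-flat, then $E$ has Hausdorff dimension at least $1+\eta(\alpha,\eps)$.
\end{thm}

\pf
By fatness, $\partial D$ has no Lebesgue density points, so it has zero area. Hence almost surely no jump of $X$ lands on $\partial D$. It follows that $h(x):=1_D(x)\P_x(X_{\tau_D}\in K)$ is $(-\Delta)^{\alpha/2}$-harmonic in $D$, and it is positive there by the Harnack principle. The $h$-process is the killed process conditioned on $\{X_{\tau_D}\in K\}$, and on this event $X_{\tau_D-}=X_{\tau_D}$ a.s. Therefore $\nu=\P_{x_0}(X_{\tau_D}\in\cdot\cap K)$.

By Kim's theorem, $g/h$ and $1/h$ have finite non-tangential limits on a set $E\subset K$ with $\nu(E)=p$. Since $1/h\ge1$, their quotient $g$ has finite non-tangential limits on $E$ too. Now apply (\ref{main}) and Theorem \ref{T:dim}.
\qed

For example, let $D$ be a disc with a von Koch curve removed. Every nonnegative $(-\Delta)^{\alpha/2}$-harmonic function in $D$ then has non-tangential limits on a subset of the curve of dimension greater than one.

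\end{document}
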